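\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref,tikz}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem{rem}{Remark}
\newtheorem*{clique-lem}{Big Clique Lemma}
\newenvironment{clmproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\title{A Short Proof of the Big Clique Lemma\\ for Squares of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston proved that if $G$ is planar, then every maximal clique in $G^2$ of size
at least $\max\{39,\Delta(G)+20\}$ has the form
$\{v:|N[v]\cap\{x,y,z\}|\ge 2\}$ for some vertices $x,y,z$. He deduced that
$\omega(G^2)\le\lfloor\frac32\Delta(G)\rfloor+1$ when $\Delta(G)\ge 36$, which is
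the clique version of Wegner's conjecture in that range. We give a short proof
that needs only textbook facts about planar graphs. It also lowers the required
clique size to $\max\{37,\Delta(G)+15\}$, and so gives the bound on $\omega(G^2)$
whenever $\Delta(G)\ge 26$.
\end{abstract}

\section{Introduction}

Two distinct vertices of a graph $G$ are adjacent in its \emph{square}, $G^2$,
when their distance in $G$ is at most 2. Every closed neighborhood in $G$ is a
clique in $G^2$, so $\chi(G^2)\ge\omega(G^2)\ge\Delta(G)+1$. Three vertices
$x,y,z$ give another kind of clique. Any two 2-element subsets of $\{x,y,z\}$
intersect, so the set
\[
K(x,y,z):=\{v\in V(G): |N[v]\cap\{x,y,z\}|\ge 2\}
\]
is always a clique in $G^2$.

In 1977, Wegner~\cite{Wegner} conjectured that
$\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ for every planar graph $G$ with
maximum degree $\Delta\ge 8$. Cliques of the second kind show that this bound
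cannot be lowered. Take a path $yxz$, and add $\lfloor\Delta/2\rfloor-1$ common
neighbors of $x$ and $y$, equally many of $x$ and $z$, and $\lceil\Delta/2\rceil$
of $y$ and $z$. This planar graph has maximum degree $\Delta$, and all of its
$\lfloor\frac32\Delta\rfloor+1$ vertices lie in $K(x,y,z)$.

Havet, van den Heuvel, McDiarmid, and Reed~\cite{HvdHMR} proved the conjecture
asymptotically, and Lu and Wang~\cite{LW} recently proved it for all $\Delta$
above an unspecified threshold. Further history can be found in the
survey~\cite{survey}. For cliques, more explicit results are known. Hell and
Seyffarth~\cite{HS} proved Wegner's bound when $G^2$ is complete. Amini, Esperet,
and van den Heuvel~\cite{AEvdH} showed that $\omega(G^2)\le\frac32\Delta+O(1)$ for
graphs on any fixed surface. Cranston~\cite{Cranston} then described all big
cliques in the planar case. His Big Clique Lemma says that if $D\ge19$, if $G$ is
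planar with $\Delta(G)\le D$, and if $S$ is a maximal clique in $G^2$ with
$|S|\ge D+20$, then $S=K(x,y,z)$ for some vertices $x,y,z$.

The proof in~\cite{Cranston} has three parts: an induction on edge contractions,
an appeal to a theorem of Harant and Jendrol'~\cite{HJ} on vertices with
low-degree neighbors, and a case analysis of the edges among the neighbors of two
vertices. We give a proof that needs none of these. It establishes the following
version of the lemma, which contains the original, since Cranston's hypotheses
imply $|S|\ge\max\{39,\Delta(G)+20\}$.

\begin{clique-lem}
Let $G$ be a planar graph, and let $S$ be a maximal clique in $G^2$. If
$|S|\ge\max\{37,\Delta(G)+15\}$, then $S=K(x,y,z)$ for some distinct vertices
$x,y,z$.
\end{clique-lem}

Double counting, as in~\cite{Cranston}, now gives the sharp bound on
$\omega(G^2)$. There it was proved for $\Delta(G)\ge36$.%
\footnote{A proof for $\Delta(G)\ge41$ by Cohen and van den Heuvel was announced
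in~\cite{AEvdH}. According to~\cite{Cranston}, it was not written up.}

\begin{cor}
\label{cor}
Every planar graph $G$ with $\Delta(G)\ge26$ satisfies
$\omega(G^2)\le\lfloor\frac32\Delta(G)\rfloor+1$.
\end{cor}

\begin{proof}
Let $\Delta:=\Delta(G)$, and suppose that a maximum clique $S$ in $G^2$ has
$|S|\ge\lfloor\frac32\Delta\rfloor+2$. Then $|S|\ge\Delta+15\ge41$, so
$S=K(x,y,z)$ for distinct $x,y,z$. With $U:=\{x,y,z\}$, we have
\[
2|S|\le\sum_{v\in S}|N[v]\cap U|=\sum_{u\in U}|N[u]\cap S|\le3\Delta+|S\cap U|.
\]
If $U\subseteq S$, then each vertex of $U$ has a neighbor in $U$. So one of them
is adjacent to both of the others, and the first inequality is strict. Whether or
not $U\subseteq S$, we thus get $2|S|\le3\Delta+2$, a contradiction.
\end{proof}

Graphs in this paper are finite and simple. We write $N(v)$ for the set of
neighbors of $v$, and let $N[v]:=N(v)\cup\{v\}$. The words \emph{adjacent},
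\emph{neighbor}, and \emph{independent} refer to $G$, rather than $G^2$, unless we
say otherwise. Besides the Jordan Curve Theorem, we use only the following
standard facts.
\begin{enumerate}
\item[(P1)] A planar graph with $n\ge3$ vertices has at most $3n-6$ edges, and at
most $2n-4$ if it is bipartite. Hence, planar graphs are 6-colorable and contain
no $K_5$.
\item[(P2)] In a planar graph, each set $N(v)$ induces an outerplanar, and hence
3-colorable, subgraph.
\item[(P3)] Each face of a 2-connected plane graph is bounded by a cycle.
\end{enumerate}

\section{Proofs}

We need just one separation argument, which we state first and will apply to two
different trees. Figure~\ref{fig} shows an example.

\begin{rem}
\label{rem}
Let $G$ be a plane graph, let $S$ be a clique in $G^2$, and fix $x\in V(G)$. Let
$X\subseteq S\cap N(x)$ be independent, with $|X|\ge3$, and let $T$ be a tree in
$G-x$ whose set of leaves is $X$. If $s\in S\setminus(N[x]\cup V(T))$, then $T$
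has a path $P$, joining two leaves $a$ and $b$, such that each
$c\in X\setminus\{a,b\}$ has a common neighbor with $s$ in the interior of $P$.
\end{rem}

\begin{proof}
Form $H$ from $T$ by adding $x$ and its edges to $X$. Now $H$ is 2-connected,
since $H-x=T$ and, for each $t\in V(T)$, every component of $T-t$ contains a leaf
of $T$. By (P3), the face of $H$ containing $s$ is bounded by a cycle $C$. As $T$
is acyclic, $C$ consists of $x$ and a path $P$ in $T$ between two leaves, $a$ and
$b$. Any other leaf $c$ lies neither on $C$ nor in this face, so $C$ separates $c$
from $s$. Since $c,s\in S$, they must have a common neighbor on $C$. It is not
$x$, because $s\notin N[x]$. And it is not $a$ or $b$, because $X$ is independent.
\end{proof}

\begin{figure}[!h]
\centering
\begin{tikzpicture}[scale=.75,
  vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt}]
\node[vtx,label=above:{$x$}] (x) at (0,3) {};
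\node[vtx] (a1) at (-4,1.5) {};
\node[vtx,label=left:{$a$}] (a2) at (-2,1.5) {};
\node[vtx,label=right:{$b$}] (a3) at (0,1.5) {};
\node[vtx] (a4) at (2,1.5) {};
\node[vtx] (a5) at (4,1.5) {};
\node[vtx,label=left:{$p(a)$}] (p1) at (-3,0) {};
\node[vtx,label=right:{$p(b)$}] (p2) at (0,0) {};
\node[vtx] (p3) at (3,0) {};
\node[vtx,label=below:{$v$}] (v) at (0,-1.4) {};
\node[vtx,fill=black,label=below:{$s$}] at (-1.3,.6) {};
\node at (5,1.5) {$X$};
\foreach \i in {1,...,5} \draw[dashed] (x) -- (a\i);
\draw (a1) -- (p1) (a4) -- (p3) -- (a5) (p3) -- (v);
\draw[line width=1.8pt] (a2) -- (p1) -- (v) -- (p2) -- (a3);
\end{tikzpicture}
\caption{Remark~\ref{rem}, for the tree used in Claim~\ref{clm-partner}. The edges
of $T$ are solid, and the path $P$ is bold.\label{fig}}
\end{figure}

The Big Clique Lemma will follow at once from the next lemma, which involves
neither maximum degree nor maximality.

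\begin{lem}
\label{lem}
Let $G$ be a plane graph, and let $S$ be a clique in $G^2$ with $|S|\ge37$. If
$|S\setminus N[w]|\ge14$ for all $w\in V(G)$, then $S\subseteq K(x,y,z)$ for some
distinct vertices $x,y,z$.
\end{lem}

Here is the idea. The conclusion says that every two of $N[x]$, $N[y]$, and $N[z]$
together cover $S$, so we look for pairs of vertices that cover $S$ in this sense.
Euler's formula gives a vertex $x$ with five independent neighbors in $S$. From
\emph{any} five such neighbors, Remark~\ref{rem} produces a partner for $x$. We
first get a partner $y$, and then get a second partner $z$ by choosing five new
neighbors outside $N[y]$. Working with independent sets is what avoids case
analysis, since a path of length 2 that starts in such a set cannot have its
middle vertex there.

\begin{proof}[Proof of Lemma~\ref{lem}]
We prove three claims, and then combine them.

\begin{clm}
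\label{clm-start}
For some vertex $x$, the set $S\cap N(x)$ contains an independent set of size $5$.
\end{clm}

\begin{clmproof}
Since $G$ is 6-colorable and $|S|\ge37$, there is an independent set
$I\subseteq S$ of size 7. Every two vertices of $I$ have a common neighbor outside
$I$. Suppose that each vertex has at most four neighbors in $I$, and let $Q$ be
the set of vertices with exactly four. The edges between $Q$ and $I$ form a
bipartite planar graph. So $4|Q|\le2(|Q|+7)-4$, that is, $|Q|\le5$.

Keep only the edges of $G$ that meet $I$. Now replace each vertex $w\notin I$ of
degree 2, 3, or 4 by, respectively, an edge, a triangle, or a 4-cycle with one
diagonal, on the vertex set $N(w)\cap I$. We draw the new edges alongside the old
edges at $w$, following their cyclic order, so no crossings arise. Discarding
parallel edges and the remaining vertices outside $I$ leaves a planar graph on
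$I$. It has an edge for every pair in $I$, except for at most one pair per vertex
of $Q$. So it has at least $\binom72-5=16$ edges. But $16>3\cdot7-6$,
contradicting (P1).
\end{clmproof}

\begin{clm}
\label{clm-cover}
If $x\ne y$ and $S\cap N(x)\cap N(y)$ contains an independent set $X$ of size $3$,
then $S\subseteq N[x]\cup N[y]$.
\end{clm}

\begin{clmproof}
Suppose that $s\in S\setminus(N[x]\cup N[y])$. Apply Remark~\ref{rem} to the star
with center $y$ and leaf set $X$. The only interior vertex of $P$ is $y$, so $s$
is adjacent to $y$, a contradiction.
\end{clmproof}

\begin{clm}
\label{clm-partner}
If $x\in V(G)$ and $X\subseteq S\cap N(x)$ is an independent set of size $5$, then
some vertex other than $x$ has at least three neighbors in $X$.
\end{clm}

\begin{clmproof}
Since $G$ contains no $K_5$, there are distinct nonadjacent vertices
$v,s\in S\setminus N[x]$. Each $a\in X$ is at distance 1 or 2 from $v$, so we can
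choose $p(a)\in N(a)\cap N[v]$. Here $p(a)\ne x$, as $v\notin N[x]$; and
$p(a)\notin X$, as $X$ is independent. If all five vertices $p(a)$ coincide, then
we are done. Otherwise, the edges $ap(a)$, together with the edges $vp(a)$ for
which $p(a)\ne v$, form a tree $T$ in $G-x$ whose set of leaves is $X$. Note that
$s\notin V(T)$, since $V(T)\subseteq X\cup N[v]$.

Let $P$, $a$, and $b$ be given by Remark~\ref{rem}. The interior of $P$ is
contained in $\{p(a),v,p(b)\}$, and $s$ is not adjacent to $v$. So each vertex of
$X\setminus\{a,b\}$ is adjacent to $p(a)$ or $p(b)$. The same is true of $a$ and
$b$. Since $|X|=5$, one of $p(a)$ and $p(b)$ has at least three neighbors in $X$.
\end{clmproof}

Take $x$ from Claim~\ref{clm-start}. By Claims~\ref{clm-partner}
and~\ref{clm-cover}, there is a vertex $y\ne x$ such that
\begin{equation}
\label{xy}
S\subseteq N[x]\cup N[y].
\end{equation}
The set $S\setminus(N[y]\cup\{x\})$ has at least 13 vertices, and by~\eqref{xy} it
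lies in $N(x)$. So by (P2) it contains an independent set $X'$ of size 5. By
Claim~\ref{clm-partner}, some $z\ne x$ has three neighbors in $X'$. Since $y$ has
none, $z\ne y$. Now Claim~\ref{clm-cover} gives
\begin{equation}
\label{xz}
S\subseteq N[x]\cup N[z].
\end{equation}
Finally, $S\setminus(N[x]\cup\{y,z\})$ has at least 12 vertices, and
by~\eqref{xy} and~\eqref{xz} it lies in $N(y)\cap N(z)$. By (P2) it contains an
independent set of size 3, so Claim~\ref{clm-cover} gives
\begin{equation}
\label{yz}
S\subseteq N[y]\cup N[z].
\end{equation}
By~\eqref{xy}, \eqref{xz}, and~\eqref{yz}, each vertex of $S$ lies in at least two
of $N[x]$, $N[y]$, and $N[z]$. That is, $S\subseteq K(x,y,z)$.
\end{proof}

We now restate our main result and deduce it.

\begin{clique-lem}
Let $G$ be a planar graph, and let $S$ be a maximal clique in $G^2$. If
$|S|\ge\max\{37,\Delta(G)+15\}$, then $S=K(x,y,z)$ for some distinct vertices
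$x,y,z$.
\end{clique-lem}

\begin{proof}
Embed $G$ in the plane. Every vertex $w$ satisfies
$|S\setminus N[w]|\ge|S|-(\Delta(G)+1)\ge14$. So Lemma~\ref{lem} gives distinct
$x,y,z$ with $S\subseteq K(x,y,z)$. Since $K(x,y,z)$ is a clique in $G^2$ and $S$
is maximal, equality holds.
\end{proof}

The hypothesis $|S|\ge37$ is used only to find seven independent vertices in $S$.
Thus, the Five Color Theorem lowers 37 to 31, and the Four Color Theorem lowers it
to 25. Neither change improves Corollary~\ref{cor}, whose threshold comes from the
hypothesis $|S|\ge\Delta(G)+15$.

\section*{Acknowledgments}

The use of short separating cycles in this problem goes back to Hell and
Seyffarth~\cite{HS}, and it is the main tool in~\cite{Cranston}. In particular,
Claim~\ref{clm-cover} is a variant of a step in~\cite{Cranston} that uses five
common neighbors, not necessarily independent. The closing appeal to maximality is
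also from that paper.

Chen, Grigni, and Papadimitriou~\cite{CGP} classified the cliques in map graphs.
In our language, this is the case in which $S$ is independent, and their
``hamantasch'' corresponds to $K(x,y,z)$. They too find the three special vertices
one after another. The fact about seven independent vertices in
Claim~\ref{clm-start} follows from their classification, and our direct proof of
it is essentially the familiar edge count showing that $K_7$ is not 1-planar. The
contribution of the present paper is to handle an arbitrary big clique through its
independent subsets of sizes 3, 5, and 7.

\end{document}
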